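\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Layers of multicomplexes and the diameter of Stanley--Reisner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct connected layer families of rank $d$ on $n$ vertices with at least $(2^{\lfloor (d-1)/6\rfloor}-o(1))\,n$ layers, and thereby disprove H\"ahnle's conjecture on multicomplexes. We deduce that Larman's bound $2^{d-1}n$ for the diameter of a $d$-dimensional Stanley--Reisner ring with Serre's property $(S_2)$ is optimal up to the base of the exponential.
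\end{abstract}

\section*{Introduction}

Let $K$ be a field, and $\Delta$ a simplicial complex on $n$ vertices all of whose facets have $d$ elements. The \emph{dual graph} of $\Delta$ has the facets as its nodes, two of them being adjacent if they have $d-1$ elements in common. It records which irreducible components of $\operatorname{Spec}K[\Delta]$ meet in codimension one.

By a theorem of Dress \cite{D}, $\Delta$ is shellable if and only if $K[\Delta]$ is clean. Herzog and Popescu \cite[Theorems 10.5 and 4.1]{HP} carried this over to multicomplexes and pretty clean rings, and showed that such rings are sequentially Cohen--Macaulay. A clean filtration builds the spectrum one component at a time, attaching each new component in codimension one. Hence the dual graph of a shellable complex is connected, and so are the dual graphs of all its links. Complexes with this property are called \emph{normal}. They are exactly those for which $K[\Delta]$ satisfies Serre's condition $(S_2)$, see \cite{T} and \cite{Ho}. In particular, Cohen--Macaulay complexes are normal.

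How many steps may be needed to pass from one component to another? For boundaries of polytopes this is the Hirsch problem; for its algebraic side see \cite{BV} and \cite{Ho}. The diameter of the dual graph is at most $n-d$ for vertex decomposable complexes \cite{PB} and for normal flag complexes \cite{AB}. For shellable complexes in general, the known bounds are refinements of
\[
2^{d-1}n\qquad\text{and}\qquad n^{1+\log_2 d},
\]
which go back to Larman \cite{L} and to Kalai and Kleitman \cite{KK}. Their proofs use nothing but normality.

Eisenbrand, H\"ahnle, Razborov and Rothvo\ss\ \cite{EHRR} isolated what these proofs need in the notion of a \emph{connected layer family}. They showed that both bounds hold for the length of such a family, and constructed families of length $\Omega(n^2/\log n)$ with $d=n/4$. The notion extends to multicomplexes, where there are natural examples with $d(n-1)+1$ layers. In the course of the Polymath~3 project, H\"ahnle conjectured that no family is longer. The conjecture is known for $d\le 3$ and for some special classes, see the survey of Santos \cite{Sa}. It would have replaced the factor $2^{d-1}$ in Larman's bound by $d$.

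In this paper we show that the factor really is exponential. Let $h(d,n)$ be the greatest length of a connected layer family, and $D(d,n)$ the greatest diameter of a normal complex, with facets of cardinality $d$ and at most $n$ vertices. We prove (Theorem \ref{main} and Corollary \ref{normal}) that for all $d\ge2$
\[
\lim_{n\to\infty}\frac{h(d,n)}{n}\ \ge\ 2^{\lfloor (d-1)/6\rfloor}
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{D(d,n)}{n}\ \ge\ 2^{\lfloor (d-2)/12\rfloor}.
\]
Thus both quantities are $2^{\Theta(d)}$, and H\"ahnle's conjecture fails for $d=31$. The closest earlier result in this direction that we know is due to Labb\'e, Manneville and Santos \cite{LMS}. They showed that the particular paths used to prove bounds of Larman's type can be exponentially long. That result concerns those paths, and gives no lower bound for the diameter.

Two questions remain open. Our complexes satisfy $(S_2)$, but we have not been able to make them Cohen--Macaulay, let alone shellable. For shellable complexes the results say only that a bound $2^{o(d)}n$ cannot be derived from normality alone. Moreover, $n$ is very large compared with $d$ in our examples, so they do not exclude a bound which is polynomial in $n$ and $d$.

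The paper is organized as follows. Section 1 recalls layer families and H\"ahnle's conjecture. In Section 2 we prove two covering lemmas. The second is based on the interpolation property of polynomials which underlies the codes of Reed and Solomon \cite{RS}.

In Section 3 we introduce systems of layer families, on which our induction runs. We show (Proposition \ref{steady}) that a system can be turned into families in which all small faces are present in every layer.

Section 4 contains the induction step. We take two copies of the vertex set and move the faces from one copy to the other, one vertex at a time. This idea is taken from \cite{EHRR}, where each move is carried out by a sequence of disjoint covering designs. Here each move is carried out by entire layer families from the previous step, so that the gains multiply.

In the last section we turn an arbitrary layer family into a normal complex.

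\section{Layer families}

All simplicial complexes are finite and contain the empty set. A complex has \emph{rank} $d$ if each of its facets has $d$ elements. We write $[n]=\{1,\ldots,n\}$, and $\langle S\rangle$ for the complex of all subsets of $S$. The join of complexes on disjoint vertex sets is denoted by $*$.

\begin{Definition}
Let $d\ge1$. A \emph{layer family} of rank $d$ and length $T$ on a finite set $X$ is a sequence $\Delta_1,\ldots,\Delta_T$ of complexes of rank $d$ with vertices in $X$ such that
\begin{enumerate}
\item[(1)] for each $S\subset X$ the set $\{\tau\colon S\in\Delta_\tau\}$ is an interval of integers, possibly empty;
\item[(2)] no set with $d$ elements belongs to two of the $\Delta_\tau$.
\end{enumerate}
The interval in (1) is the \emph{lifetime} of $S$. We say that $S$ \emph{occurs} in the family if its lifetime is not empty.
\end{Definition}

If one lists only the facets of each layer, these are the connected layer families of \cite{EHRR}. There it is shown that the greatest length $h(d,n)$ of a layer family of rank $d$ on $n$ elements satisfies
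\begin{equation}\label{larman}
h(d,n)\le 2^{d-1}n.
\end{equation}

The same definition makes sense for finite multicomplexes $\Gamma_\tau\subset\NN^n$ whose maximal elements have degree $d$. Simplicial complexes are the special case in which all faces belong to $\{0,1\}^n$.

\begin{Example}
For $\tau=1,\ldots,d(n-1)+1$ let $\Gamma_\tau$ be generated by the exponent vectors of the monomials $x_{i_1}\cdots x_{i_d}$ with $i_1+\cdots+i_d=\tau+d-1$. This is a layer family of multicomplexes. \emph{H\"ahnle's conjecture} asserts that every layer family of multicomplexes of rank $d$ in $\NN^n$ has length at most $d(n-1)+1$.
\end{Example}

A complex of rank $d$ is \emph{normal} if, for each face $H$, the facets containing $H$ induce a connected subgraph of the dual graph. The following facts are standard.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[(a)] The limit $\lambda(d)=\lim_{n\to\infty}h(d,n)/n$ exists and equals $\sup_n h(d,n)/n$.
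\item[(b)] $\lambda(d+1)\ge\lambda(d)$.
\item[(c)] $D(d,n)<h(d,n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Layer families on disjoint sets can be concatenated. Hence $h(d,n)$ is superadditive in $n$, and Fekete's lemma applies.

(b) Replace each layer by its cone over one and the same new vertex.

(c) Fix a facet $F$ of a normal complex, and let $\Delta_\tau$ be generated by the facets at distance $\tau-1$ from $F$. The facets containing a given face form a connected subgraph, so their distances from $F$ form an interval. Thus the $\Delta_\tau$ are a layer family.
\end{proof}

\section{Two covering lemmas}

In both lemmas an algebraic rule gives coverings with a few gaps, and the gaps are filled from a small reserve. For this we use the following case of Hall's marriage theorem. Let $b\ge1$. Suppose that each of finitely many demands has at least $b$ candidates, and that each object is a candidate for at most $b$ demands. Then the demands can be assigned pairwise distinct candidates.

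\begin{Lemma}\label{sums}
Let $0\le t\le k$, $r=(k+1)^2$ and $M>r$. There is a layer family of rank $t+1$ and length $M-r$ on $\ZZ/M\ZZ$ each layer of which contains all sets with $t$ elements.
\end{Lemma}

\begin{proof}
Reserve $r$ residues. For each other residue $\tau$ take, to begin with, all $(t+1)$-sets with sum $\tau$. A $t$-set $S$ lies in one of these unless $\tau-\sum_{s\in S}s\in S$. In that case we call $(S,\tau)$ a demand. Each $S$ gives rise to at most $t$ demands.

The candidates for $(S,\tau)$ are the $(t+1)$-sets which contain $S$ and whose sum is reserved. There are at least $r-t\ge t(t+1)+1$ of them, and each $(t+1)$-set is a candidate for at most $t(t+1)$ demands. So we may choose distinct candidates, and we add the one chosen for $(S,\tau)$ to the layer $\tau$.

Now every set with at most $t$ elements belongs to all layers, and every $(t+1)$-set to at most one.
\end{proof}

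In the next lemma each \emph{block} $\beta$ comes with a function $\varphi_\beta\colon[M]\to\FF_q$. We say that a subset of $[M]\times\FF_q$ \emph{lies on} $\beta$ if it is contained in the graph of $\varphi_\beta$.

\begin{Lemma}\label{blocks}
Let $k\ge0$ and $M,V\ge1$. There is an integer $r$ such that the following holds for all large primes $q$, with $J=\lfloor q/2\rfloor-r$. There exist a simplicial complex $\cG$ on $[M]\times\FF_q$ and finitely many blocks, each of which has a type
\[
(t,v,i,j)\in\{0,\ldots,k\}\times[V]\times\{0,1\}\times[J],
\]
with these properties.
\begin{enumerate}
\item[(a)] The points of a face of $\cG$ have distinct first coordinates. A face can be enlarged by a point with any prescribed new first coordinate.
\item[(b)] For each type $(t,v,i,j)$, every face of $\cG$ with $t$ elements lies on a block of this type.
\item[(c)] Let $S$ lie on a block $\beta$ of type $(t,v,i,j)$.
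\begin{enumerate}
\item[(i)] If $|S|\le t+1$, then $S\in\cG$.
\item[(ii)] If $|S|=t+1$, then $S$ lies on no other block whose type begins with $(t,v)$.
\item[(iii)] If $|S|\ge t+2$, then $S\notin\cG$, and $S$ lies on no other block at all.
\end{enumerate}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_M$ be distinct elements of a field. For a non-empty set $E\subset[M]$ and a function $y$ defined on $E$, consider the divided difference
\[
y[E]=\sum_{a\in E}\frac{y(a)}{\prod_{a'\in E\setminus\{a\}}(\xi_a-\xi_{a'})}.
\]
It is the coefficient of $z^{|E|-1}$ in the polynomial of degree $<|E|$ which takes the values $y(a)$ at the points $\xi_a$, $a\in E$. We regard a polynomial $f(z)$ as the function $a\mapsto f(\xi_a)$. For $C\subset[M]$ set $\pi_C=\prod_{a\in C}(z-\xi_a)$. We want to choose the $\xi_a$ such that
\begin{equation}\label{generic}
\pi_C[E]\neq0\qquad\text{whenever $E\not\subset C$ and $|E|\le|C|+1$.}
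\end{equation}

First let the $\xi_a$ be indeterminates over $\mathbb{Q}$. Cancelling common factors gives $\pi_C[E]=\pi_{C\setminus E}[E\setminus C]$. If we put $\xi_a=0$ for $a\in C\setminus E$, this becomes the complete symmetric polynomial of degree $|C|-|E|+1\ge0$ in the $\xi_a$ with $a\in E\setminus C$. So it is not zero. Hence we can choose distinct integers $\xi_a$ satisfying (\ref{generic}). Modulo any large prime $q$ they remain distinct and still satisfy (\ref{generic}).

Set $b=2^MV$ and $r=(2^M+1)b$. We assume $q>2r+1$, and view $[V]$ as a subset of $\FF_q$. Let $\cG$ consist of the graphs of all functions $y\colon C\to\FF_q$, $C\subset[M]$, such that
\[
y[E]\notin[V]\qquad\text{for all $E\subset C$ with $|E|\ge2$.}
\]
If we want to extend $y$ to one more point, then each subset of $C$ excludes at most $V$ values. Since $b<q$, this proves (a).

Let $P(t,v)$ be the set of polynomials over $\FF_q$ of the form
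\[
f=vz^{t+1}+\mu z^t+(\text{terms of degree}<t).
\]
We call $\mu$ the \emph{slope} of $f$. We call $f$ \emph{good} if $f[E]\notin[V]$ for all $E\subset[M]$ with $2\le|E|\le t+1$.

Let $S\in\cG$ have $t$ elements, and let $C$ be the set of its first coordinates. For each $\mu$ exactly one polynomial in $P(t,v)$ of slope $\mu$ passes through $S$. It has the form $f_0+\mu\pi_C$, with $f_0$ independent of $\mu$. Let $2\le|E|\le t+1$. If $E\subset C$, then $(f_0+\mu\pi_C)[E]\notin[V]$ because $S\in\cG$. If $E\not\subset C$, then by (\ref{generic}) this divided difference belongs to $[V]$ for only $V$ values of $\mu$. Therefore $f_0+\mu\pi_C$ is good for all but at most $b$ slopes.

Choose two disjoint subsets $\Lambda_0,\Lambda_1\subset\FF_q$ with $J+r$ elements each. In $\Lambda_i$ label $J$ elements as $\mu_{i1},\ldots,\mu_{iJ}$, and reserve the other $r$. Fix $t$, $v$ and $i$. Every good polynomial in $P(t,v)$ of slope $\mu_{ij}$ is declared to be a block of type $(t,v,i,j)$.

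Call $(S,j)$ a demand if $S$ is a face of $\cG$ with $t$ elements which lies on none of these blocks of type $(t,v,i,j)$. Each $S$ gives rise to at most $b$ demands. The candidates for $(S,j)$ are the good polynomials in $P(t,v)$ through $S$ whose slope is reserved in $\Lambda_i$. There are at least $r-b=2^Mb$ of them. The graph of a polynomial has $2^M$ subsets, so the polynomial is a candidate for at most $2^Mb$ demands. We choose distinct candidates, and declare the one chosen for $(S,j)$ to be a further block of type $(t,v,i,j)$. Then (b) holds. Note that each polynomial is used at most once as a block.

It remains to verify (c). Statement (i) holds because blocks are good. Statement (ii) holds because two distinct elements of $P(t,v)$ agree in at most $t$ points.

Let $|S|\ge t+2$. On any $t+2$ points of $S$ the divided difference equals $v$. Hence $S\notin\cG$, and in view of (i) the smallest subsets of $S$ not in $\cG$ have exactly $t+2$ elements. Suppose that $S$ also lies on a block of type $(t',v',i',j')$. Then $|S|\ge t'+2$ by (i), and the same description of the smallest non-faces gives $t'=t$. The two polynomials have degree $t+1$ and agree in $t+2$ points, so they coincide.
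\end{proof}

\section{Systems of layer families}

For the induction we need many long layer families on the same vertex set, together with control over the faces they share.

\begin{Definition}\label{system}
Let $e\ge1$ and $k\ge0$. A \emph{system} of excess $e$ and height $k$, with $M$ colours and $V$ versions, consists of a non-empty finite set $X$, a map $c\colon X\to[M]$, a simplicial complex $\cK$ on $X$, an integer $L\ge1$, and layer families
\[
\cL^{t,v}\qquad(0\le t\le k,\ v\in[V])
\]
of rank $t+e$ on $X$, subject to the following conditions.
\begin{enumerate}
\item[(S1)] The map $c$ is injective on each face of $\cK$ and on each set which occurs in one of the families. Each face of $\cK$ is contained in a face of $\cK$ with at least $k+1$ elements.
\item[(S2)] For each $S\in\cK$ with $|S|=t\le k$ there is an integer $p$, $0\le p\le kL$, such that for all $v$ the lifetime of $S$ in $\cL^{t,v}$ contains $p+1,\ldots,p+L$.
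\item[(S3)] A set which is not a face of $\cK$ occurs in at most one of the families.
\end{enumerate}
A real number $\rho>0$ is \emph{attainable} for $(e,k)$ if there exists $M$ such that, for every $V$, there is a system of excess $e$ and height $k$ with $M$ colours, $V$ versions and $L\ge\rho|X|$.
\end{Definition}

It is essential that $M$ does not depend on $V$. The set $X$ may depend on $V$.

\begin{Lemma}\label{start}
\begin{enumerate}
\item[(a)] Every positive $\rho<1$ is attainable for $(1,k)$, for all $k$.
\item[(b)] If $\rho$ is attainable for $(e,0)$, then $\lambda(e)\ge\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose $M$ so large that $L=M-(k+1)^2\ge\rho M$. Let $X=\ZZ/M\ZZ$, let $c$ be a bijection, and let $\cK=\langle X\rangle$. For each $v$ let $\cL^{t,v}$ be the family of Lemma \ref{sums}. Then (S1) is clear, (S2) holds with $p=0$, and (S3) is vacuous.

(b) The family $\cL^{0,1}$ has rank $e$. By (S2), applied to the empty set, its length is at least $L$. Now use Lemma \ref{basic}(a).
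\end{proof}

In a system each face with $t$ elements lives for a long time, but different faces live at different times. We now run many copies of the system with delays, so that these faces are present all the time.

\begin{Proposition}\label{steady}
Let $\rho$ be attainable for $(e,k)$ with $M$ colours, and let $0<\rho'<\rho/2$. Then for every $V$ there exist a non-empty finite set $X'$, a map $c'\colon X'\to[M]$, a complex $\cK'$ on $X'$, an integer $\ell\ge\rho'|X'|$, and layer families
\[
\cC^{t,v,i}\qquad(0\le t\le k,\ v\in[V],\ i\in\{0,1\})
\]
of rank $t+e$ and length $\ell$ on $X'$, which satisfy {\em (S1)} and the following conditions.
\begin{enumerate}
\item[(T1)] A face of $\cK'$ with at most $t$ elements belongs to every layer of $\cC^{t,v,i}$.
\item[(T2)] A face of $\cK'$ with more than $t+1$ elements does not occur in $\cC^{t,v,i}$. A face of $\cK'$ with $t+1$ elements does not occur in both $\cC^{t,v,0}$ and $\cC^{t,v,1}$.
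\item[(T3)] A set which is not a face of $\cK'$ occurs in at most one of the families.
\end{enumerate}
\end{Proposition}

\begin{proof}
Apply Lemma \ref{blocks} to $k$, $M$ and $V$, with $q$ so large that $\rho(J-k)/q\ge\rho'$. Only now do we choose a system $(X,c,\cK,L,\cL^{t,w})$ with $M$ colours and $L\ge\rho|X|$. We take it to have as many versions as there are blocks, and give each block $\beta$ a version $w(\beta)$ of its own.

Set $X'=X\times\FF_q$ and $c'(x,y)=c(x)$. If $c'$ is injective on $S\subset X'$, we write
\[
S_X=\{x\colon(x,y)\in S\}\qquad\text{and}\qquad S_c=\{(c(x),y)\colon(x,y)\in S\}.
\]
Let $\cK'$ consist of all such $S$ with $S_X\in\cK$ and $S_c\in\cG$. By (S1) and Lemma \ref{blocks}(a), each face of $\cK'$ is contained in one with at least $k+1$ elements.

For $\sigma\subset X$ and a block $\beta$ put
\[
\sigma^\beta=\{(x,\varphi_\beta(c(x)))\colon x\in\sigma\}.
\]
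We index the layers of $\cC^{t,v,i}$ by the integers $\tau$ with
\[
(k+1)L<\tau\le(J+1)L.
\]
The layer $\tau$ consists of all sets $\sigma^\beta$, where $j\in[J]$, $\beta$ is a block of type $(t,v,i,j)$, and $\sigma$ is a face of the $(\tau-jL)$-th layer of $\cL^{t,w(\beta)}$. If there is no layer with this number, then $\beta$ contributes nothing. The number of layers is $\ell=(J-k)L\ge\rho'q|X|=\rho'|X'|$. The map $c'$ is injective on all sets which occur, so (S1) holds.

We first prove (T1). It suffices to consider $S\in\cK'$ with exactly $t$ elements. Let $p$ be the integer given by (S2) for $S_X$. Given $\tau$, define $j$ by
\[
p+jL<\tau\le p+(j+1)L.
\]
Since $0\le p\le kL$, we have $j\in[J]$. By Lemma \ref{blocks}(b), $S_c$ lies on a block $\beta$ of type $(t,v,i,j)$. Then $S=(S_X)^\beta$, and $S_X$ belongs to the $(\tau-jL)$-th layer of $\cL^{t,w(\beta)}$. This proves (T1). In particular every layer contains the empty set, and hence is a complex of rank $t+e$.

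Now let $S=\sigma^\beta$ occur in $\cC^{t,v,i}$, with $\sigma$ and $\beta$ as in the definition. There are four cases.
\begin{enumerate}
\item[(1)] $\sigma\notin\cK$. Then $S\notin\cK'$. By (S3), $\sigma$ determines $w(\beta)$. So $\beta$ is the only block which contributes $S$ to any of the families.
\item[(2)] $\sigma\in\cK$ and $|S|\ge t+2$. By Lemma \ref{blocks}(c)(iii) we have $S\notin\cK'$, and again $\beta$ is the only block which contributes $S$ to any of the families.
\item[(3)] $\sigma\in\cK$ and $|S|=t+1$. By Lemma \ref{blocks}(c)(i) and (ii) we have $S\in\cK'$, and $\beta$ is the only block which contributes $S$ to $\cC^{t,v,0}$ or $\cC^{t,v,1}$.
\item[(4)] $\sigma\in\cK$ and $|S|\le t$. Then $S\in\cK'$ by Lemma \ref{blocks}(c)(i), and $S$ belongs to all layers.
\end{enumerate}
Conditions (T2) and (T3) can be read off from this list. In the first three cases, the layers of $\cC^{t,v,i}$ containing $S$ are obtained by translating the lifetime of $\sigma$ in $\cL^{t,w(\beta)}$ and intersecting with the range of $\tau$. So they form an interval. A facet has $t+e\ge t+1$ elements and falls under one of these three cases. Hence it belongs to only one layer. Thus the $\cC^{t,v,i}$ are layer families.
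\end{proof}

\section{The length of layer families}

The next result is the heart of the paper. It says that raising the rank by six doubles the length per vertex.

\begin{Theorem}\label{doubling}
If $\rho$ is attainable for $(e,k+6)$, then every positive number less than $2\rho$ is attainable for $(e+6,k)$.
\end{Theorem}

\begin{proof}
Let $\rho$ be attainable for $(e,k+6)$ with $M$ colours, and let $0<\rho'<\rho/2$. We show that $4\rho'$ is attainable for $(e+6,k)$ with $2M$ colours.

Given $V$, apply Proposition \ref{steady} with height $k+6$ and with $(k+1)V$ versions. We label these versions by the pairs $u=(t,v)$, where $0\le t\le k$ and $v\in[V]$. Let $A$ and $B$ be two disjoint copies of $X'$, coloured with disjoint sets of $M$ colours. Let $\cK_A$ and $\cK_B$ be the corresponding copies of $\cK'$. The new system has
\[
X=A\cup B,\qquad \cK=\cK_A*\cK_B,\qquad L=8\ell.
\]
Thus $L/|X|=4\ell/|X'|\ge4\rho'$.

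Fix $u=(t,v)$ and put $g=t+6$. For $0\le s\le g$ denote by $A^{s,i}_\tau$ and $B^{s,i}_\tau$, $\tau\in[\ell]$, the copies of the layers of $\cC^{s,u,i}$ on $A$ and on $B$. We say that a face of $\cK'$ with $s+1$ elements has \emph{class} $1$ if it occurs in $\cC^{s,u,1}$, and class $0$ otherwise. The empty set has class $0$. By (T2), a face of $\cK'$ with $s+1$ elements which occurs in $\cC^{s,u,i}$ has class $i$.

The family $\cL^{t,v}$ consists of $g+2$ consecutive \emph{phases} $b=0,\ldots,g+1$, each of length $\ell$. In phase $b$ we put $a=g+1-b$. For $\tau\in[\ell]$, the layer with number $b\ell+\tau$ is the union of the following complexes:
\begin{align*}
\text{(I)}\quad&\langle F\rangle*B^{b-1,i}_\tau, &&\text{if $b\ge1$ and $F\in\cK_A$ has $a$ elements and class $i$;}\\
\text{(II)}\quad&A^{a-1,1-i}_\tau*\langle G\rangle, &&\text{if $a\ge1$ and $G\in\cK_B$ has $b$ elements and class $i$.}
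\end{align*}
Note that $a,b\le k+7$. So by (S1) each face of $\cK_A$ with at most $a$ elements is contained in one with exactly $a$ elements, and likewise for $\cK_B$ and $b$. Hence each layer is a complex of rank $g+e=t+(e+6)$. Condition (S1) for the new system is clear.

We now determine the layers to which a set $S\cup T$ belongs, where $S\subset A$ and $T\subset B$.

\smallskip
\emph{Case 1: $T\notin\cK_B$.} The set can only come from a complex (I). By (T3), $T$ occurs in the copy of at most one family $\cC^{s,u,i}$. This determines $u$, the phase $b=s+1$, and $i$. Either $S$ lies in no face of $\cK_A$ with $a$ elements and class $i$, and then $S\cup T$ does not occur. Or it lies in such a face, and then $S\cup T$ belongs to the layer $b\ell+\tau$ exactly when $T\in B^{b-1,i}_\tau$. These layers form an interval.

\smallskip
\emph{Case 2: $S\notin\cK_A$.} The same argument applies, with (II) in place of (I).

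\smallskip
In the remaining cases $S\in\cK_A$ and $T\in\cK_B$. By (T2), the set $S\cup T$ can appear in phase $b$ only if
\begin{equation}\label{range}
|S|\le a\qquad\text{and}\qquad|T|\le b.
\end{equation}
In particular it does not occur if $|S|+|T|>g+1$.

\smallskip
\emph{Case 3: $|S|+|T|=g+1$.} By (\ref{range}) the only possible phase is $b=|T|$. If $S\cup T$ comes from (I), then $F=S$, and $S$ and $T$ have the same class. If it comes from (II), then $G=T$, and $S$ and $T$ have different classes. So only one of (I) and (II) can contribute. The layers containing $S\cup T$ therefore correspond to the lifetime of $T$, respectively of $S$, in a single family. They form an interval.

\smallskip
\emph{Case 4: $|S|+|T|\le g$.} Suppose that (\ref{range}) holds. Since $a+b=g+1$, one of the two inequalities is strict. If $|T|\le b-1$, enlarge $S$ to a face $F\in\cK_A$ with $a$ elements. Whatever its class $i$ may be, (T1) gives $T\in B^{b-1,i}_\tau$ for all $\tau$. If $|S|\le a-1$, we use (II) in the same way. Hence the lifetime of $S\cup T$ consists precisely of all layers of the phases $b$ with
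\begin{equation}\label{phases}
|T|\le b\le g+1-|S|.
\end{equation}

\smallskip
Thus all lifetimes are intervals. A facet has $g+e\ge g+1$ elements, so it falls under one of the Cases 1--3. There its lifetime corresponds to that of a facet of one family $\cC^{s,u,i}$, and consists of a single layer. Hence $\cL^{t,v}$ is a layer family.

Let $S\cup T\in\cK$ have $t$ elements. Then (\ref{phases}) reads $|T|\le b\le|T|+7$, which gives eight phases. So (S2) holds with $p=|T|\ell\le kL$, independently of $v$. Finally, a set which is not in $\cK$ falls under Case 1 or Case 2, where we have seen that it determines $u=(t,v)$. This is (S3).
\end{proof}

\begin{Theorem}\label{main}
For all $d\ge1$ one has
\[
2^{\lfloor(d-1)/6\rfloor}\ \le\ \lim_{n\to\infty}\frac{h(d,n)}{n}\ \le\ 2^{d-1}.
\]
\end{Theorem}

\begin{proof}
The upper bound is (\ref{larman}). We claim that for all $R,k\ge0$ every positive number less than $2^R$ is attainable for $(6R+1,k)$. For $R=0$ this is Lemma \ref{start}(a). The step from $R$ to $R+1$ is Theorem \ref{doubling}, since the claim for $R$ is available for the height $k+6$.

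Lemma \ref{start}(b) now gives $\lambda(6R+1)\ge2^R$, and the assertion follows from Lemma \ref{basic}(b).
\end{proof}

\begin{Corollary}
H\"ahnle's conjecture is false for $d=31$ and for every $d\ge37$, already for simplicial complexes. There is no polynomial $P$ such that $h(d,n)\le P(d)\,n$ for all $d$ and $n$.
\end{Corollary}

\begin{proof}
The conjecture implies $\lambda(d)\le d$. But $2^{\lfloor(d-1)/6\rfloor}>d$ for the stated values of $d$. The second assertion is immediate from Theorem \ref{main}.
\end{proof}

\section{Normal complexes of large diameter}

The union of the layers of a layer family need not be normal. Its dual graph may also have short cuts, because a face of codimension one can have a long lifetime. We remove the short cuts by doubling each facet, and obtain normality by inserting a few new vertices between consecutive layers.

\begin{Theorem}\label{conversion}
Suppose there is a layer family of rank $d$ and length $T$ on $N$ elements. Then for each $m\ge3$ there is a normal complex of rank $2d$ with at most $2Nm+2d(T+1)$ vertices whose dual graph has diameter at least $T(2m-4)$.
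\end{Theorem}

\begin{proof}
Let $\Delta_1,\ldots,\Delta_T$ be the given family on $X$. As vertices we take the elements of $X\times\ZZ/m\ZZ\times\{1,2\}$, together with new vertices $w_{s,j}$ for $0\le s\le T$ and $j\in[2d]$.

A \emph{copy} of $F\subset X$ on side $\varepsilon\in\{1,2\}$ is a set $\{(x,z_x,\varepsilon)\colon x\in F\}$. We call the $z_x$ its labels. Its \emph{weight} is the integer in $\{0,\ldots,m-1\}$ which represents $\sum_xz_x$.

An \emph{inner facet} of level $s\in[T]$ is a union $G=G_1\cup G_2$, where $G_1$ and $G_2$ are copies, on sides $1$ and $2$, of one and the same facet of $\Delta_s$, and where their weights satisfy
\[
\operatorname{wt}(G_2)-\operatorname{wt}(G_1)\in\{0,1\}.
\]
The \emph{position} of $G$ is $\operatorname{wt}(G_1)+\operatorname{wt}(G_2)\in\{0,\ldots,2m-2\}$.

For $0\le s\le T$ let $E_s$ be the set of inner facets which have level $s$ and position $2m-2$, or level $s+1$ and position $0$. An \emph{outer facet} of level $s$ is a set
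\[
R\cup\{w_{s,1},\ldots,w_{s,j}\},\qquad 1\le j\le 2d,
\]
where $R$ has $2d-j$ elements and is contained in a member of $E_s$. Let $\Sigma$ be the complex generated by all inner and outer facets. It has rank $2d$.

\medskip
We show that $\Sigma$ is normal. Let $H$ be a face which is not a facet. In this part of the proof all paths are required to consist of facets containing $H$. Let $H_0$ be the set obtained from $H$ by removing the new vertices. We first observe:

\smallskip
$(\ast)$ For fixed $s$, all outer facets of level $s$ and all members of $E_s$ which contain $H$ are connected with each other.

\smallskip\noindent
Indeed, such a facet has the form $R\cup\{w_{s,1},\ldots,w_{s,j}\}$ with $j\ge0$ and $R\supset H_0$. If $R\ne H_0$, replace an element of $R\setminus H_0$ by $w_{s,j+1}$. Repeating this step we arrive at $H_0\cup\{w_{s,1},\ldots,w_{s,2d-|H_0|}\}$, whichever facet we started from.

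If $H$ contains a new vertex $w_{s,j}$, then $(\ast)$ covers all facets containing $H$. So we may assume that $H=H_1\cup H_2$, where $H_\varepsilon$ lies on side $\varepsilon$. An outer facet of level $s$ can contain $H$ only if some member of $E_s$ does. By $(\ast)$ it therefore suffices to connect the inner facets containing $H$.

Suppose first that $|H_1|<d$ and $|H_2|<d$. An inner facet containing $H$ has a vertex outside $H$ on each side. By changing the labels of these two vertices alternately by $\pm1$, we can raise or lower the position in steps of one. So an inner facet of level $s$ containing $H$ is connected to a member of $E_{s-1}$ and to a member of $E_s$.

Moreover, there is an inner facet of level $s$ containing $H$ if and only if the projection of $H$ to $X$ belongs to $\Delta_s$, because the free labels allow us to adjust both weights. These levels $s$ form an interval. Together with $(\ast)$ this gives the required connectedness.

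Suppose next that one of $H_1$, $H_2$ has $d$ elements. It is a copy of a facet $F$. It determines the level of any inner facet containing $H$, and leaves at most two consecutive values for the weight of the other side.

If only one value is left, then either $|H_1|=d$ and $\operatorname{wt}(H_1)=m-1$, or $|H_2|=d$ and $\operatorname{wt}(H_2)=0$. In both cases all inner facets containing $H$ belong to the same set $E_s$, and $(\ast)$ applies.

If two values are left, then the inner facets containing $H$ correspond to the vectors of free labels whose sum is congruent to $\nu$ or $\nu+1$ modulo $m$, for some fixed $\nu$. From a vector with sum $\nu$ we may raise any label by one, and from a vector with sum $\nu+1$ we may lower any label by one. Two such steps transfer a unit from any free label to any other. Hence all these vectors are connected. This proves that $\Sigma$ is normal.

\medskip
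It remains to estimate the diameter. Two adjacent inner facets have one complete side in common. So they come from the same facet $F$, and therefore have the same level. Their positions differ by at most one. Define a function $f$ on the facets of $\Sigma$ by
\[
f(G)=(s-1)(2m-4)+\min\{\max\{p-1,0\},\,2m-4\}
\]
if $G$ is inner of level $s$ and position $p$, and by $f(G)=s(2m-4)$ if $G$ is outer of level $s$. Then $f$ changes by at most one between adjacent inner facets.

Let $G$ be an outer facet of level $s$, and let $G'$ be adjacent to $G$. We claim that $f(G')=f(G)$. If $G\cap G'$ contains a new vertex, then $G'$ is outer of level $s$. Otherwise $G\cap G'$ is contained in some $G''\in E_s$. If $G'$ is inner, it is equal or adjacent to $G''$, and the definition of $f$ gives $f(G')=s(2m-4)$. If $G'$ is outer of level $s'$, then $G\cap G'$ is also contained in a member of $E_{s'}$. This member is equal or adjacent to $G''$, which forces $s'=s$. The claim follows.

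Consequently the distance between an outer facet of level $0$ and an outer facet of level $T$ is at least $T(2m-4)$.
\end{proof}

\begin{Corollary}\label{normal}
For all $d\ge2$ one has
\[
2^{\lfloor(d-2)/12\rfloor}\ \le\ \liminf_{n\to\infty}\frac{D(d,n)}{n}\ \le\ \limsup_{n\to\infty}\frac{D(d,n)}{n}\ \le\ 2^{d-1}.
\]
\end{Corollary}

\begin{proof}
The upper bound follows from Lemma \ref{basic}(c) and (\ref{larman}).

Let $d'=\lfloor d/2\rfloor$, and fix a layer family of rank $d'$ and length $T$ on $N$ elements. For large $n$ apply Theorem \ref{conversion} with
\[
m=\left\lfloor\frac{n-1-2d'(T+1)}{2N}\right\rfloor.
\]
If $d$ is odd, take the cone over the resulting complex. This preserves normality and the dual graph. We obtain $\liminf_n D(d,n)/n\ge T/N$. Since the family was arbitrary, the lower limit is at least $\lambda(d')$. By Theorem \ref{main},
\[
\lambda(d')\ge2^{\lfloor(d'-1)/6\rfloor}=2^{\lfloor(d-2)/12\rfloor}.\qedhere
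\]
\end{proof}

We end with the algebraic form of this result.

\begin{Corollary}
Let $K$ be any field, $d\ge2$ and $\varepsilon>0$. For all large $n$ there is a squarefree monomial ideal $I\subset S=K[x_1,\ldots,x_n]$ with the following properties:
\begin{enumerate}
\item[(a)] $S/I$ has dimension $d$ and satisfies $(S_2)$;
\item[(b)] there are minimal primes $P$ and $Q$ of $S/I$ such that every sequence $P=P_0,P_1,\ldots,P_r=Q$ of minimal primes with $\operatorname{height}(P_{i-1}+P_i)=1$ in $S/I$ for all $i$ has
\[
r\ge\bigl(2^{\lfloor(d-2)/12\rfloor}-\varepsilon\bigr)\,n.
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
Take the Stanley--Reisner ideal of a normal complex of diameter $D(d,n)$, and add the unused variables to the ideal. The minimal primes correspond to the facets, and the sum of two of them has height one in $S/I$ exactly when the facets are adjacent. Now apply Corollary \ref{normal}.
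\end{proof}

\end{document}
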